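\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

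\title[Closures of Nilpotent Orbits]{On Closures of Nilpotent Orbits of
Classical Groups over a Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure ordering on the rational nilpotent adjoint orbits of
symplectic, orthogonal, unitary and quaternionic groups over every local field
of characteristic different from $2$, with no condition on the residual
characteristic.  A nilpotent element $Y$ lies in the closure of the orbit of
$X$ exactly when, for every $j$, the nondegenerate part of the form
$\langle v,Y^jw\rangle$ is an orthogonal summand of that of
$\langle v,X^jw\rangle$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of rational points of a classical group over a local
field $k$, and let $\g$ be its Lie algebra.  The nilpotent $G$-orbits in $\g$
are partially ordered by inclusion of their closures in the topology of $k$.
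Over a $p$-adic field this ordering underlies much of harmonic analysis on $G$.
It defines the leading terms of the local character expansion \cite{MW}, and it
decides which orbits meet the Moy-Prasad cosets occurring in DeBacker's
parametrization \cite{DeBacker}.  The orbits have long been classified by
partitions together with tuples of forms \cite{SS,BC}.  The problem is to read
the ordering from these data.

Over an algebraically closed field the answer is the dominance order on
partitions, by Gerstenhaber \cite{Ger} and Hesselink \cite{Hes}.  Over
$\mathbb{R}$ it was found by Djokovi\'c \cite{Djo}, in terms of signatures;
Ohta \cite{Ohta} treated the parallel question for symmetric pairs.  Over
non-Archimedean fields, as far as we know, no description has been available
outside of small rank.  Tsai \cite{Tsai2} showed that the analytic and Zariski
orderings lead to different wave-front sets already for $\Sp_4$.  For large
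residual characteristic he also gave an algorithm for wave-front sets
\cite{Tsai1}, which depends on deciding when certain slices over the residue
field meet a rational orbit.  The ordering enters the study of arithmetic
wave-front sets in \cite{JLLMZ}, and Deng \cite{Deng} has recently proved that
it governs the existence of all generalized Whittaker models.

In this paper we solve the problem for the isometry group of any
$\ep$-hermitian space $V$.  To a nilpotent element $X$ we attach the spaces
$V_j(X)=V/\ker X^j$, with the forms $\langle v,X^jw\rangle$.
Theorem~\ref{T:main} states that $Y$ is in the closure of the orbit of $X$ if
and only if $V_j(Y)$ is an orthogonal summand of $V_j(X)$ for all $j$.  The
theorem covers dyadic fields and local function fields of any odd
characteristic, and it has an algebraic form valid over every infinite field of
characteristic not $2$.  The case $k=\mathbb{R}$ recovers the nilpotent case of
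Djokovi\'c's theorem for these groups.

Related forms appear in the comparison by Nevins \cite{Nevins} of the
partition-type and DeBacker parametrizations for $\Sp_{2n}$.  Her argument
turns on the fact that the alternating sum of the quadratic forms labelling an
orbit is represented by one block of the matrix of $X$
\cite[Lemma 5.7]{Nevins}.  The hyperbolic planes in that sum, including those
shared between Jordan blocks of different sizes, then control which matrices
the orbit can contain.  She also removes the dependence on depth by translating
along an adapted one-parameter subgroup \cite[Proposition 3.6]{Nevins}.  Similar
sums occur here for all powers of $X$: the $V_j(X)$ are the truncated
alternating sums, padded with hyperbolic planes.  From the hyperbolic planes
left over on comparing $X$ with $Y$ we build a conjugate of $X$ with leading
term $Y$, and a one-parameter subgroup contracts it to $Y$.

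Two ingredients are borrowed.  The factorization of a nilpotent element
through a chain of spaces with forms is due to Kraft and Procesi \cite{KP}.
The passage from framed quiver data to a transverse slice follows Nakajima
\cite{Nak} and Maffei \cite{Maf}, and was carried out for complex classical
groups by Li \cite{Li}.  We prove the versions that we need.  The essential new
step is Proposition~\ref{P:glue}, which produces a \emph{rational} solution of
the quiver equations.  We solve the equations at the even vertices and at the
odd vertices separately.  The two solutions share only a representation of a
quiver of type $A$; when this is generic it is unique up to isomorphism over
$k$, and so they can be glued.  No classification of minimal degenerations is
used, and indeed the rational ones are not all geometrically minimal
(Example~\ref{Ex:sp6}).

The sections are arranged as follows.  Section~\ref{S:prelim} recalls the
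classification of orbits and computes the spaces $V_j(X)$.
Section~\ref{S:zigzag} contains the linear algebra leading to
Proposition~\ref{P:glue}.  In Section~\ref{S:main} we prove the main theorem
and make it explicit over non-Archimedean fields.  Section~\ref{S:special}
deals with $\SL_n$ and $\SO(V)$.  In Section~\ref{S:remarks} we draw
consequences for DeBacker's cosets, for Whittaker models and for number fields,
and indicate which groups are not covered.

\section{Preliminaries} \label{S:prelim}

Throughout, $k$ is an infinite field of characteristic different from $2$, and
$D$ is a finite-dimensional division algebra over $k$ with a $k$-linear
involution $c\mapsto\bar c$, possibly trivial.  Subspaces, linear maps,
dimensions and ranks are taken over $D$.  When $k$ is a local field, closures
refer to the Hausdorff topology.

\subsection{Hermitian spaces}
For $\ep=\pm1$, a \emph{space of sign $\ep$} is a finite-dimensional right
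$D$-vector space with a nondegenerate sesquilinear form, linear in the second
variable, such that $\langle w,v\rangle=\ep\overline{\langle v,w\rangle}$.  We
write $\perp$ for orthogonal sum, $-W$ for $W$ with its form negated, and $\HH$
for the hyperbolic plane of the relevant sign.  We use Witt's cancellation and
decomposition theorems freely \cite[Chap.~7]{Sch}.  Let $\ind(W)$ be the Witt
index of $W$ and let $\an(W)=\dim W-2\ind(W)$ be the dimension of its
anisotropic part.

Write $W\preceq W'$ if $W'\simeq W\perp E$ for some space $E$.  Such an $E$
must be Witt equivalent to $W'\perp -W$, and any space of the right dimension
in that Witt class will do.  Hence
\begin{equation} \label{E:summand}
W\preceq W' \iff \an(W'\perp -W)\le\dim W'-\dim W.
\end{equation}

If $A\colon W\to W'$ is a linear map between spaces of signs $\ep$ and $\ep'$,
its adjoint is defined by $\langle Av,w\rangle=\langle v,A^*w\rangle$.  Then
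$(AB)^*=B^*A^*$ and
\begin{equation} \label{E:double}
A^{**}=\ep\ep'A.
\end{equation}
Set $\g(W)=\{T\in\mathrm{End}_D(W)\colon T^*=-T\}$.

Fix a space $V$ of sign $\ep$, let $G$ be its isometry group, and set
$\g=\g(V)$.  Taking $D=k$ gives the symplectic and orthogonal groups.
Quadratic extensions give the unitary groups, and quaternion algebras give the
quaternionic ones.

\subsection{Classification of rational nilpotent orbits} \label{SS:class}
The following normal form is classical \cite{SS,BC}; for $\Sp_{2n}$ it is
\cite[Proposition 5.1]{Nevins}.  We include a proof which does not use Lie
triples.

\begin{proposition} \label{P:normal}
Let $Y\in\g$ be nilpotent.  There are subspaces $L_i\subseteq\ker Y^i$,
$i\ge1$, such that $V$ is the orthogonal sum of the subspaces
$$
V(i)=L_i\oplus YL_i\oplus\cdots\oplus Y^{i-1}L_i,
$$
and such that the form $\langle v,Y^aw\rangle$ on $L_i$ is zero for $a\ne i-1$
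and nondegenerate for $a=i-1$.
\end{proposition}

\begin{proof}
Put $h_a(v,w)=\langle v,Y^aw\rangle$; this form has sign $(-1)^a\ep$.  Suppose
$V\neq0$, let $i$ be least with $Y^i=0$, and let $L$ be a complement of
$\ker Y^{i-1}$.  Then $h_{i-1}$ is nondegenerate on $L$.

Suppose $0\le b<i-1$ and that $h_a$ vanishes on $L$ for $b<a<i-1$.  Put
$c=i-1-b$ and define $T\in\mathrm{End}_D(L)$ by
$h_{i-1}(v,Tw)=-\frac12h_b(v,w)$.  The substitution $v\mapsto v+Y^cTv$ does not
alter $h_a$ for $a>b$, and it changes $h_b$ to
$$
h_b(v,w)+h_{i-1}(v,Tw)+(-1)^ch_{i-1}(Tv,w)=0.
$$
So we may choose $L=L_i$ on which all $h_a$ with $a\ne i-1$ vanish.  As
$\langle Y^av,Y^bw\rangle=(-1)^ah_{a+b}(v,w)$, the sum $V(i)$ is direct and
nondegenerate.  Its orthogonal complement is $Y$-stable, and is killed by
$Y^{i-1}$ because $\im Y^{i-1}\subseteq V(i)$.  Induction on $i$ finishes the
proof.
\end{proof}

Write $Q_i(Y)$ for $L_i$ with the form $\langle v,Y^{i-1}w\rangle$.  It has
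sign $(-1)^{i-1}\ep$, and its dimension is the multiplicity of $i$ in the
partition of $Y$.  A family of isometries $Q_i(X)\to Q_i(Y)$ extends to an
element of $G$ conjugating $X$ to $Y$.

Give $Y^aL_i$ the \emph{weight} $i-1-2a$.  The form pairs weight $p$ with
weight $-p$.  So for $s\in k^\times$ the map $\tau_Y(s)$ acting by $s^p$ in
weight $p$ belongs to $G$, and $\Ad(\tau_Y(s))Y=s^{-2}Y$.  In particular each
nilpotent orbit is stable under multiplication by $(k^\times)^2$.  We say that
a linear map between graded spaces has \emph{shift} $t$ if it sends weight $p$
to weight $p+t$ for all $p$.  Let $\g_{\ge-1}$ be the sum of the components of
$\g$ of shift at least $-1$, for the grading attached to $Y$.

\subsection{The forms attached to powers}
For $j\ge0$, let $V_j(Y)$ be $V/\ker Y^j$ with the form
$\langle v,Y^jw\rangle$.  This is a space of sign $(-1)^j\ep$ and of dimension
$\rank Y^j$, and $V_0(Y)=V$.  Part (1) of the next lemma is the analogue of
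\cite[Lemma 5.7]{Nevins} for an arbitrary power.

\begin{lemma} \label{L:forms}
Let $X,Y\in\g$ be nilpotent.
\begin{enumerate}
\item $V_j(Y)$ is the orthogonal sum of a hyperbolic space and
$$Q_{j+1}(Y)\perp-Q_{j+3}(Y)\perp Q_{j+5}(Y)\perp\cdots.$$
\item For $j\ge1$ we have
$V_{j-1}(Y)\perp V_{j+1}(Y)\simeq Q_j(Y)\perp(\rank Y^j)\,\HH$.
\item $X$ and $Y$ are $G$-conjugate if and only if $V_j(X)\simeq V_j(Y)$ for
all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume $V=V(i)$.  Then $V_j(Y)$ is the direct sum of the
images of the $Y^aL_i$ with $0\le a\le i-1-j$.  The form pairs $Y^aL_i$ with
$Y^bL_i$ only when $a+b=i-1-j$, and then by $(-1)^aQ_i(Y)$.  This gives (1).
Statement (2) is clear if $i\le j$.  If $i>j$, its left side is hyperbolic by
(1), and has dimension $2(i-j)\dim L_i=2\rank Y^j$.  By (2) and cancellation,
the $V_j$ determine the $Q_j$, which gives (3).
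\end{proof}

\section{Isotropic subspaces and zigzags} \label{S:zigzag}

\subsection{General position}
A linear map has \emph{maximal rank} if it is injective or surjective.  Call
subspaces $I,M\subseteq W$ \emph{transverse} if $I\to W/M$ has maximal rank,
and call $M$ \emph{Lagrangian} if $M=M^\perp$.

\begin{lemma} \label{L:position}
Let $W$ be a space with $\ind(W)\ge d$.  Let $\mathcal{M}$ be a finite set of
subspaces of $W$, at most one of which is Lagrangian.  Then some totally
isotropic subspace of dimension $d$ is transverse to every member of
$\mathcal{M}$.
\end{lemma}

\begin{proof}
Let $\eta$ be the sign of $W$.  Consider the totally isotropic subspaces of
dimension $d$ which are transverse to the Lagrangian member of $\mathcal{M}$,
if there is one.  They exist, because a Lagrangian has a Lagrangian complement.
Among them choose $I$ to maximize the sum of the ranks of the maps $I\to W/M$,
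$M\in\mathcal{M}$.  Suppose that $I$ is not transverse to some $M$.

We shall find isometries $g_s$ of $W$, depending rationally on $s\in k$, with
$g_0=1$, such that $g_sI\to W/M$ has larger rank than $I\to W/M$ for some $s$.
In a rational family of linear maps, the rank at all but finitely many $s$ is
at least the rank at any given point.  Since $k$ is infinite, we can then
increase the rank for $M$ without decreasing any of the others, contradicting
the choice of $I$.

Both $I\cap M$ and $(I+M)^\perp$ are nonzero.  Take nonzero vectors
$x\in I\cap M$ and $y\in(I+M)^\perp$.  Suppose first that
$\langle y,Tx\rangle\ne0$ for some $T\in\g(W)$, so that $Tx\notin I+M$.  Put
$g_s=(1+sT)(1-sT)^{-1}$ and let $I_1$ be a complement of $I\cap M$ in $I$.  The
map
$$
I_1\oplus D\to W/M,\qquad (v,c)\mapsto g_sv+2T(1-sT)^{-1}xc,
$$
is injective at $s=0$, hence for almost all $s$.  For $s\ne0$ its image lies in
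that of $g_sI$, because $2T(1-sT)^{-1}x=s^{-1}(g_sx-x)$ and $x\in M$.  So this
family is as required.

To look for $T$, note that for $a,b\in W$ the map
$Tv=a\langle b,v\rangle-\eta\,b\langle a,v\rangle$ lies in $\g(W)$.  Choose $b$
with $\langle b,x\rangle=1$.  If $x$ and $y$ are independent, choose $a$ with
$\langle y,a\rangle=1$ and $\langle x,a\rangle=0$; then
$\langle y,Tx\rangle=1$.  If $y=x$, then $\langle y,Tx\rangle=c-\eta\bar c$,
where $c=\langle x,a\rangle$ is arbitrary.  Thus suitable $x$, $y$ and $T$
exist unless the involution is trivial, $\eta=1$, and
$$
I\cap M=(I+M)^\perp=xD.
$$

In this remaining case $D$ is a field, $W$ is a quadratic space, and
$\dim M=\dim W-d\ge\frac12\dim W$.  Since $M$ is not Lagrangian, it contains an
anisotropic vector $u$, and the reflection $r_u$ preserves $M$.  Write
$I=xD\oplus I_0$, so that $I_0+M=x^\perp$.  Choose an isotropic vector $x'$
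orthogonal to $I_0$ with $\langle x,x'\rangle=1$, and put $u'=x-x'$.  The
reflection $r_{u'}$ fixes $I_0$ and sends $x$ to $x'$.  Hence $r_{u'}I+M=W$,
and so $r_ur_{u'}I+M=W$.  The family $g_s=r_ur_{u+s(u'-u)}$ is therefore as
required.
\end{proof}

\subsection{Generic zigzags}
Let $E_0,E_1,\ldots$ be finite-dimensional $D$-vector spaces, with $E_0=0$ and
$E_j=0$ for large $j$.  An \emph{even zigzag} on them consists of linear maps
from each $E_j$ with $j$ even to its neighbours $E_{j\pm1}$.  An \emph{odd
zigzag} is defined in the same way with $j$ odd.  In either case there is
exactly one map $\varphi_j$ between $E_{j-1}$ and $E_j$.  Define a chain of
subspaces $\FF_j$ of $E_j$, containing $0$ and $E_j$, by $\FF_0=\{0\}$ and
$$
\FF_j=\begin{cases}
\{\varphi_j(S)\colon S\in\FF_{j-1}\}\cup\{E_j\}
   &\text{if $\varphi_j\colon E_{j-1}\to E_j$,}\\
\{\varphi_j^{-1}(S)\colon S\in\FF_{j-1}\}\cup\{0\}
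   &\text{if $\varphi_j\colon E_j\to E_{j-1}$.}
\end{cases}
$$

\begin{definition}
The zigzag is \emph{generic} if, for all $j\geq1$ and $S\in\FF_{j-1}$, the map
$S\to E_j$ (in the first case) or $E_j\to E_{j-1}/S$ (in the second) has
maximal rank.
\end{definition}

The next lemma is a form of the familiar fact that a quiver of type $A$ has one
generic representation of each dimension vector; compare \cite{Abe}.

\begin{lemma} \label{L:zigzag}
\begin{enumerate}
\item Two generic zigzags of the same parity on the $E_j$ are conjugate under
$\prod_j\GL(E_j)$.
\item Suppose that each $E_j$ is a space of some sign.  Replacing each map of a
generic zigzag by plus or minus its adjoint gives a generic zigzag of the
opposite parity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Mark the data of the second zigzag with primes.  By genericity, the
dimensions occurring in $\FF_j$ and in $\FF_j'$ are the same.  Write $S'$ for
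the member of $\FF'_j$ with the same dimension as $S\in\FF_j$.  It is enough to
show that if $g_j\in\GL(E_j)$ carries $\FF_j$ to $\FF_j'$, then some
$g_{j-1}\in\GL(E_{j-1})$ carries $\FF_{j-1}$ to $\FF'_{j-1}$ and, together with
$g_j$, intertwines $\varphi_j$ and $\varphi_j'$.  For then we may descend from
a large value of $j$.

Let $K\subseteq E_{j-1}$ be $\ker\varphi_j$ in the first case and
$\im\varphi_j$ in the second.  Choose a complement $C$ of $K$ such that
$S=(S\cap K)\oplus(S\cap C)$ for all $S\in\FF_{j-1}$; this is possible because
$\FF_{j-1}$ is a chain.  Define $K'$ and $C'$ likewise.  By genericity
$\dim S\cap K=\dim S'\cap K'$, and hence $\dim S\cap C=\dim S'\cap C'$.

In the first case, $g_j$ induces an isomorphism
$C\simeq\im\varphi_j\to\im\varphi'_j\simeq C'$ sending each $S\cap C$ to
$S'\cap C'$.  Extend it by any isomorphism $K\to K'$ sending each $S\cap K$ to
$S'\cap K'$.  In the second case, $g_j$ induces an isomorphism $K\to K'$
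sending each $S\cap K$ to $S'\cap K'$, and we extend it over $C$ in the same
manner.  This defines $g_{j-1}$.

(2) We have $(\varphi^*)^{-1}(S^\perp)=\varphi(S)^\perp$ and
$\varphi^*(S^\perp)=\varphi^{-1}(S)^\perp$.  So the new chains consist of the
orthogonal complements of the members of the old ones.  The maps required to
have maximal rank are, up to sign, the duals of the old ones.
\end{proof}

\subsection{Gluing the even and odd solutions}

\begin{proposition} \label{P:glue}
Let $E_j$, $j\ge0$, be spaces of sign $(-1)^j\ep$, with $E_0=0$ and $E_j=0$ for
large $j$.  Let $L_j$, $j\ge1$, be spaces of sign $(-1)^{j-1}\ep$.  Put
$$
W_j=E_{j-1}\perp E_{j+1}\perp L_j,
$$
and suppose that $\ind(W_j)\ge\dim E_j$ for all $j\ge1$.  Then there are linear
maps $a_j\colon E_{j-1}\to E_j$ and $c_j\colon L_j\to E_j$ such that, for every
$j\ge1$, the map
$$
(a_j^*,\,a_{j+1},\,c_j^*)\colon E_j\to W_j
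$$
is injective and has totally isotropic image.
\end{proposition}

\begin{proof}
We first choose injections $\iota_j=(\alpha_j,\beta_j,\gamma_j)\colon E_j\to
W_j$ with totally isotropic images, so that the maps $\alpha_j,\beta_j$ with
$j$ even form a generic zigzag, and so do those with $j$ odd.  (We put
$\beta_0=0$.)  Fix a parity and proceed by increasing $j$ of that parity.  The
chain $\FF_{j-1}$ is determined by the earlier choices.  Let $\mathcal{M}$
consist of the subspaces
$$
S\oplus E_{j+1}\oplus L_j\quad\text{and}\quad S\oplus0\oplus L_j,
\qquad S\in\FF_{j-1}.
$$
A Lagrangian can neither contain nor be orthogonal to a nonzero nondegenerate
subspace.  So if a member of $\mathcal{M}$ is Lagrangian, then $E_{j+1}=L_j=0$;
in that case $\mathcal{M}$ is a chain, and has only one Lagrangian member.
Thus Lemma~\ref{L:position} provides $\iota_j$ such that
$$
E_j\to E_{j-1}/S\quad\text{and}\quad E_j\to E_{j-1}/S\oplus E_{j+1}
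$$
have maximal rank for all $S\in\FF_{j-1}$.  The first of these conditions is
the genericity required of $\alpha_j$.  If the second map is injective
(respectively, surjective), then so is the restriction of $\beta_j$ to
$\alpha_j^{-1}(S)$.  This is the genericity required of $\beta_j$.

By Lemma~\ref{L:zigzag}(2), the maps $\beta_{j-1}^*\colon E_j\to E_{j-1}$ and
$-\alpha_{j+1}^*\colon E_j\to E_{j+1}$, for $j$ even, form a second generic
even zigzag.  By Lemma~\ref{L:zigzag}(1), there are $g_j\in\GL(E_j)$ such that
$$
\alpha_jg_j^{-1}=g_{j-1}^{-1}\beta_{j-1}^*,\qquad
\beta_jg_j^{-1}=-g_{j+1}^{-1}\alpha_{j+1}^*\qquad(\text{$j\ge2$ even}).
$$
Put $u_j=g_j^{-1}$ for $j$ even and $u_j=(g_j^{-1})^*$ for $j$ odd.  The first
equation reads $\alpha_ju_j=(\beta_{j-1}u_{j-1})^*$.  By \eqref{E:double}, the
adjoint of the second reads $(\beta_ju_j)^*=\alpha_{j+1}u_{j+1}$.  So if we set
$a_j=\beta_{j-1}u_{j-1}$, then $a_j^*=\alpha_ju_j$ for all $j\geq1$, the case
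$j=1$ being trivial.  Define $c_j$ by $c_j^*=\gamma_ju_j$.  Then
$(a_j^*,a_{j+1},c_j^*)=\iota_ju_j$, which is injective and has the same image
as $\iota_j$.
\end{proof}

\section{The closure ordering for isometry groups} \label{S:main}

\subsection{The criterion}

\begin{theorem} \label{T:main}
Let $X,Y\in\g$ be nilpotent, and grade $V$ by means of $Y$ as in
Section~\ref{SS:class}.  The following are equivalent.
\begin{enumerate}
\item[(a)] $V_j(Y)\preceq V_j(X)$ for every $j\ge1$.
\item[(b)] The orbit $\Ad(G)X$ meets $Y+\g_{\ge-1}$.
\end{enumerate}
If $k$ is a local field, they are also equivalent to
\begin{enumerate}
\item[(c)] $Y$ lies in the closure of $\Ad(G)X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We dispose of the easy implications first.  Fix $j$, and let $C$ be the sum of
the $Y^aL_i$ with $a\le i-1-j$.  It is a graded complement of $\ker Y^j$.  To
prove $V_j(Y)\preceq V_j(X)$ it is enough to find a conjugate $X'$ of $X$ for
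which the forms $\langle v,X'^jw\rangle$ and $\langle v,Y^jw\rangle$ on $C$ are
isometric.

Assume (c).  The isometry class of a nondegenerate form on $C$ is open among
forms of the same sign, since the differential $u\mapsto u+u^*$ of the orbit
map is surjective.  So any conjugate $X'$ near enough to $Y$ will serve, and
(a) follows.

Assume (b), and let $X'\in Y+\g_{\ge-1}$ be conjugate to $X$.  If $v,w\in C$
have weights $p,q$, then $\langle v,X'^jw\rangle$ vanishes for $p+q>2j$ and
equals $\langle v,Y^jw\rangle$ for $p+q=2j$.  Hence both forms on $C$ are
nondegenerate.  For both, the part of weight $>j$ is totally isotropic, and its
orthogonal is the part of weight $\ge j$.  The two forms agree in weight $j$,
so they are isometric, and (a) holds.  If $k$ is local, then
$s^2\Ad(\tau_Y(s))X'$ is conjugate to $X$ and tends to $Y$ as $s\to0$, so (c)
holds too.

It remains to deduce (b) from (a).  We do this in four steps.

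\emph{Step 1: the spaces.}
Put $U_j=V_j(Y)$ and choose spaces $E_j$ with $V_j(X)\simeq U_j\perp E_j$; thus
$E_0=0$.  Give $L_j$ the form $Q_j(Y)$.  Applying Lemma~\ref{L:forms}(2) to
both $X$ and $Y$ and cancelling, we obtain
$$
E_{j-1}\perp E_{j+1}\perp L_j\simeq Q_j(X)\perp(\dim E_j)\,\HH\qquad(j\ge1).
$$
So Proposition~\ref{P:glue} applies.  Let $a_j$ and $c_j$ be the maps it
provides.

Put $M_j=U_j\perp E_j$, so that $M_0=V$.  Grade $M_j$ by placing $E_j$ in
weight $0$ and the image of $Y^aL_i$ in weight $i-1-j-2a$.  The form on $M_j$
pairs opposite weights, so taking adjoints preserves shifts.  We have a graded
decomposition
$$
U_{j-1}=L_j\perp U_{j-1}^+,
$$
where $L_j$ has weight $0$ and $U_{j-1}^+$ is the image of
$\bigoplus_{i>j}V(i)$.

We shall construct maps $A_j\colon M_{j-1}\to M_j$ satisfying
\begin{equation} \label{E:moment}
A_jA_j^*=A_{j+1}^*A_{j+1}\qquad(j\ge1).
\end{equation}
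They will be sums $A_j=\sum_{n\ge0}A_{j,n}$, where $A_{j,n}$ has shift $n-1$.
Let $A_{j,0}$ be the projection $U_{j-1}\to U_j$, extended by zero on
$E_{j-1}$.  Its adjoint vanishes on $E_j$, and on $U_j$ it is the injection
$U_j\to U_{j-1}^+$ induced by $Y$.  Let $A_{j,1}$ be $a_j$ on $E_{j-1}$, $c_j$
on $L_j$, and zero on $U_{j-1}^+$.  Its adjoint vanishes on $U_j$ and is
$a_j^*+c_j^*$ on $E_j$.

\emph{Step 2: solving the equations.}
The component of shift $-2$ of \eqref{E:moment} holds, as both sides are
induced by $Y$ on $U_j$ and vanish on $E_j$.  For a family of maps
$Z_j\colon M_{j-1}\to M_j$, set
$$
\partial_j(Z)=Z_jA_{j,0}^*+A_{j,0}Z_j^*
 -Z_{j+1}^*A_{j+1,0}-A_{j+1,0}^*Z_{j+1}\in\g(M_j).
$$
For $n\ge1$, the component of shift $n-2$ of \eqref{E:moment} is
\begin{equation} \label{E:recursion}
\partial_j(A_{\bullet,n})=R_{j,n},\qquad
R_{j,n}=\sum_{0<m<n}\bigl(A_{j+1,m}^*A_{j+1,n-m}-A_{j,m}A_{j,n-m}^*\bigr).
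\end{equation}
By \eqref{E:double}, $R_{j,n}\in\g(M_j)$.  For $n=1$ the equation holds,
because $A_{j,1}A_{j,0}^*=0$ and $A_{j+1,0}^*A_{j+1,1}=0$, and the other two
terms of $\partial_j$ are adjoint to these up to sign.

Call $T\in\g(M_j)$ \emph{admissible} if $\langle E_j,TE_j\rangle=0$.  We claim
that every family of admissible elements $T_j$, $j\ge1$, has the form
$\partial_j(Z)$.  Choose the $Z_j$ by descending induction.  Since $A_{j+1,0}$
kills $E_j$, the element
$$
T=T_j+Z_{j+1}^*A_{j+1,0}+A_{j+1,0}^*Z_{j+1}
$$
is admissible.  Let $P$ be the orthogonal projection of $M_j$ onto $U_j$, and
put $S=TP-\frac12PTP$.  Then $S-S^*=T-(1-P)T(1-P)=T$.  As $S$ vanishes on
$E_j=\ker A_{j,0}^*$, we can write $S=Z_jA_{j,0}^*$.  Then
$A_{j,0}Z_j^*=-S^*$ by \eqref{E:double}, so $\partial_j(Z)=T_j$.  This proves
the claim.  If the $T_j$ have shift $n-2$, we may replace the $Z_j$ by their
components of shift $n-1$.

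Now $R_{j,n}$ involves only the terms with second index less than $n$, so it
suffices to see that it is admissible for each $n\ge2$.  For $n>2$ this is
automatic, since $E_j$ has weight $0$ and $R_{j,n}$ has nonzero shift.  For
$n=2$ and $e,e'\in E_j$ we have
$$
\langle e,R_{j,2}e'\rangle=\langle a_{j+1}e,a_{j+1}e'\rangle
+\langle a_j^*e,a_j^*e'\rangle+\langle c_j^*e,c_j^*e'\rangle,
$$
which is zero by Proposition~\ref{P:glue}.  Thus \eqref{E:recursion} can be
solved for all $n$.  Only finitely many shifts occur, so the sums defining the
$A_j$ are finite, and \eqref{E:moment} holds.

\emph{Step 3: each $A_j$ is surjective.}
Consider
$$
\theta=(A_j^*,A_{j+1})\colon M_j\to M_{j-1}\oplus M_{j+1},
$$
with components $\theta_n$ of shift $n-1$.  Assign level $p-1$ to the vectors
of weight $p$ in $U_j$, and level $0$ to $E_j$.  Since $\theta_0$ kills $E_j$,
the map $\theta$ sends level $\ell$ into weights $\ge\ell$, and its leading
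part is
$$
u+e\mapsto\theta_0u+\theta_1e\qquad(u\in U_j,\ e\in E_j).
$$
Here $\theta_0$ embeds $U_j$ in $U_{j-1}^+\oplus U_{j+1}$.  By
Proposition~\ref{P:glue}, $\theta_1$ embeds $E_j$ in the complementary subspace
$E_{j-1}\oplus E_{j+1}\oplus L_j$.  So the leading part is injective, and hence
so is $\theta$.

We now show by descending induction that $A_j^*$ is injective; for large $j$
we have $M_j=0$.  If $A_j^*w=0$, then $A_{j+1}^*A_{j+1}w=0$ by
\eqref{E:moment}, so $A_{j+1}w=0$ by induction.  Thus $\theta w=0$, and $w=0$.
It follows that $A_j$ is surjective.

\emph{Step 4: the conjugate of $X$.}
Put $X'=A_1^*A_1\in\g$.  Its component of lowest shift is
$A_{1,0}^*A_{1,0}=Y$, so $X'\in Y+\g_{\ge-1}$.  Let $P_j=A_j\cdots A_1$.
Repeated use of \eqref{E:moment} gives $A_{j+1}^*A_{j+1}P_j=P_jX'$, whence
$P_j^*P_j=X'^j$ by induction.  So $X'$ is nilpotent, and
$$
\langle v,X'^jw\rangle=\langle P_jv,P_jw\rangle\qquad(v,w\in V).
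$$
As $P_j$ is surjective by Step 3, we get $V_j(X')\simeq M_j\simeq V_j(X)$ for
all $j$.  By Lemma~\ref{L:forms}(3), $X'$ is conjugate to $X$.
\end{proof}

\subsection{Explicit form over non-Archimedean fields}
In this subsection $k$ is a non-Archimedean local field.  For nilpotent $X$ and
$Y$, set
$$
\delta_j=\rank X^j-\rank Y^j,\qquad
q_j(X)=Q_{j+1}(X)\perp-Q_{j+3}(X)\perp Q_{j+5}(X)\perp\cdots.
$$
The inequalities $\delta_j\ge0$ say that the partition of $X$ dominates that
of $Y$.

\begin{corollary} \label{C:explicit}
The element $Y$ lies in the closure of $\Ad(G)X$ if and only if
\begin{equation} \label{E:numerical}
\an\bigl(q_j(X)\perp-q_j(Y)\bigr)\le\delta_j\quad\text{for all $j\ge1$.}
\end{equation}
Suppose that the partition of $X$ dominates that of $Y$.
\begin{enumerate}
\item If $G$ is symplectic (respectively, orthogonal), it suffices to check
\eqref{E:numerical} for those odd (respectively, even) $j$ with $\delta_j\le2$.
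\item If $G$ is unitary, \eqref{E:numerical} holds if and only if $V_j(X)$ and
$V_j(Y)$ have the same determinant modulo norms whenever they have the same
dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion combines Theorem~\ref{T:main}, Lemma~\ref{L:forms}(1) and
\eqref{E:summand}.  The two sides of \eqref{E:numerical} have the same parity.
Over $k$, an anisotropic space has dimension $0$ if it is alternating, at most
$4$ if it is quadratic, and at most $2$ if it is hermitian or skew-hermitian
over a quadratic extension.  In the last case, spaces are classified by
dimension and determinant \cite[Chaps.~6 and 10]{Sch}.  Statements (1) and (2)
follow.
\end{proof}

\begin{corollary} \label{C:principal}
Let $G=\Sp_{2n}(k)$ and let $X$ be a principal nilpotent element, so that
$q_1(X)=\langle c\rangle$ for some $c\in k^\times$.  A nilpotent element $Y$
lies in the closure of $\Ad(G)X$ if and only if its partition has an odd part
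or $q_1(Y)$ represents $c$.
\end{corollary}

\begin{proof}
Let $(\mu_1,\ldots,\mu_t)$ be the partition of $Y$.  The case $t=1$ is clear,
so let $t\ge2$.  We have $\delta_1=t-1$, and $\dim q_1(Y)$ is the number of
even parts.  If there is an odd part then there are at least two, and
\eqref{E:numerical} holds for $j=1$.  Otherwise it holds for $j=1$ exactly when
$\langle c\rangle\perp-q_1(Y)$ is isotropic, that is, when $q_1(Y)$
represents $c$.

Now let $j\ge3$ be odd, and let $t_j$ be the number of parts exceeding $j$.  If
$t_j=0$, then $V_j(Y)=0$.  Otherwise $\delta_j=\sum_i\min(\mu_i,j)-j$, and it
suffices to show that $\delta_j\ge t_j+1$.  If $t_j\ge2$, then
$\delta_j\ge3(t_j-1)\ge t_j+1$.  If $t_j=1$, then $\mu_1$ is even and
$\delta_j=2n-\mu_1\ge2$.
\end{proof}

For instance, the closure of a principal orbit of $\Sp_4(k)$ contains $4$ of
the $7$ subregular orbits when the residual characteristic is odd, and $8$ of
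the $15$ when $k=\mathbb{Q}_2$.

\begin{example} \label{Ex:sp6}
For $\Sp_6(k)$, the ordering is obtained by comparing the rows of
Table~\ref{Tab:sp6} entry by entry.

\begin{table}[ht]
\begin{tabular}{|c|ccccc|}
\hline
Partition & $V_1$ & $\dim V_2$ & $V_3$ & $\dim V_4$ & $V_5$\\ \hline
$[6]$ & $Q_6\perp2\HH$ & $4$ & $-Q_6\perp\HH$ & $2$ & $Q_6$\\
$[4,2]$ & $Q_2\perp-Q_4\perp\HH$ & $2$ & $Q_4$ & $0$ & $0$\\
$[4,1^2]$ & $-Q_4\perp\HH$ & $2$ & $Q_4$ & $0$ & $0$\\
$[3^2]$ & $2\HH$ & $2$ & $0$ & $0$ & $0$\\
$[2^m,1^{6-2m}]$ & $Q_2$ & $0$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{The spaces $V_j$ for $\Sp_6(k)$. \label{Tab:sp6}}
\end{table}

Let $Y$ have partition $[2^3]$, with $Q_2(Y)$ anisotropic.  Then $Y$ is not in
the closure of any orbit of type $[4,1^2]$ or $[3^2]$, since every
three-dimensional subspace of the corresponding $V_1$ is isotropic.  However,
by \eqref{E:summand}, it is in the closure of the orbit of an element $X$ of
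type $[4,2]$ whenever $Q_2(X)\perp-Q_4(X)\preceq Q_2(Y)$.  These two rational
orbits are adjacent, although two algebraic orbits lie between them.
\end{example}

\section{The closure ordering for $\SL_n(k)$ and $\SO(V)$} \label{S:special}

In this section $k$ is a local field of characteristic zero.  Each rational
orbit is then open in the set of rational points of its algebraic orbit, so
distinct rational orbits of the same dimension are incomparable.  We need only
compare elements with different partitions.

We first recall the situation for $\GL_n(k)$.  If $\lambda$ covers $\mu$ in the
dominance order, it is obtained by replacing two parts $p\ge q\ge1$ of $\mu$
with $p+1$ and $q-1$.  Let $e_1\mapsto\cdots\mapsto e_p\mapsto0$ and
$f_1\mapsto\cdots\mapsto f_q\mapsto0$ be the corresponding Jordan chains.
Sending $e_p$ to $sf_q$ instead gives an element of type $\lambda$ for every
$s\ne0$.  Together with the semicontinuity of rank, this shows that the closure
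ordering for $\GL_n(k)$ is dominance.  The following consequence may well be
known to experts.

\begin{proposition} \label{P:sl}
Let $X,Y\in\mathfrak{sl}_n(k)$ be nilpotent, with partitions $\lambda\ne\mu$.
Then $Y$ is in the closure of the $\SL_n(k)$-orbit of $X$ if and only if
$\mu<\lambda$.
\end{proposition}

\begin{proof}
The condition is necessary.  For the converse we may assume that $\lambda$
covers $\mu$.  The $\GL_n(k)$-orbit of $X$ is a finite union of conjugates of
its $\SL_n(k)$-orbit $\OO$, so $\overline{\OO}$ contains some element of type
$\mu$.  The determinants of the elements centralizing $X$ form the group
$(k^\times)^{\gcd(\lambda)}$ \cite[\S4.1]{Nevins}.  Hence $\overline{\OO}$ is
stable under all matrices with determinant in that group.  Since
$\gcd(\lambda)$ divides $p+1$ and $\gcd(\mu)$ divides $p$, these matrices act
transitively on the elements of type $\mu$.
\end{proof}

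\begin{proposition} \label{P:so}
Let $V$ be a quadratic space over $k$, and let $X,Y\in\g$ be nilpotent with
different partitions.  Then $Y$ is in the closure of the $\SO(V)$-orbit of $X$
if and only if $V_j(Y)\preceq V_j(X)$ for all $j$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:main}, we must show that if $Y$ is in the closure of the
$\mathrm{O}(V)$-orbit of $X$, then it is in the closure of the $\SO(V)$-orbit.
This is clear if either $X$ or $Y$ is centralized by an isometry of determinant
$-1$.  That is the case if either has an odd part $i$, as one sees by extending
a reflection of $Q_i$.

Suppose that all parts of $X$ and $Y$ are even.  Then $V$ is hyperbolic and all
nonzero $Q_i$ are alternating.  So $X$ and $Y$ are $\mathrm{O}(V)$-conjugate to
elements of a Levi subalgebra $\mathfrak{gl}_n(k)$, where $2n=\dim V$, whose
partitions $\lambda>\mu$ of $n$ have only even parts.  Choose $\nu\le\lambda$
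covering $\mu$, and $Z\in\mathfrak{gl}_n(k)$ of type $\nu$.  Then $\nu$ has an
odd part, so the first paragraph applies to both pairs $(X,Z)$ and $(Z,Y)$.
\end{proof}

\section{Some consequences and remarks} \label{S:remarks}

We return first to the building.  Let $G=\Sp_{2n}(k)$, with $k$ non-Archimedean
of residual characteristic greater than $3(2n-1)$.  For a nilpotent orbit and a
real number $r$, \cite[Theorem 5.6]{Nevins} gives an explicit representative
$Y$ and a point $x$ of the building such that the coset $Y+\g_{x,r+}$
represents the DeBacker parameter of the orbit.  By \cite[\S5.2]{DeBacker},
every nilpotent orbit meeting this coset has $Y$ in its closure.  The converse
holds because the coset is open.  So Theorem~\ref{T:main} yields the following.

\begin{corollary} \label{C:coset}
The nilpotent orbit $\Ad(G)X$ meets $Y+\g_{x,r+}$ if and only if
$V_j(Y)\preceq V_j(X)$ for all $j$.
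\end{corollary}

This identifies the nonzero entries of the triangular matrix obtained by
evaluating the nilpotent orbital integrals on the characteristic functions of
these cosets.

Next let $k$ be $p$-adic, let $G$ be symplectic or unitary, and let $\pi$ be a
smooth complex representation of $G$ of finite length.  Following \cite{GGS},
write $\mathrm{WO}(\pi)$ for the set of nilpotent orbits for which the
generalized Whittaker quotient of $\pi$ is nonzero, and $\mathrm{WS}(\pi)$ for
the set of its maximal elements.  Gomez, Gourevitch and Sahi ask how to recover
$\mathrm{WO}(\pi)$ from $\mathrm{WS}(\pi)$ \cite[\S1.3, Question (6)]{GGS}.
Deng \cite{Deng} proves that $\mathrm{WO}(\pi)$ consists of the orbits
contained in the closure of some orbit with nonzero coefficient in the local
character expansion of $\pi$.  In particular it is a union of orbit closures,
and our theorem makes the answer explicit.

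\begin{corollary} \label{C:whittaker}
The orbit of $Y$ belongs to $\mathrm{WO}(\pi)$ if and only if there is an orbit
$\Ad(G)X\in\mathrm{WS}(\pi)$ satisfying \eqref{E:numerical}.
\end{corollary}

For example, a quadratic form of dimension at least $4$ over $k$ represents
every nonzero scalar.  So by Corollary~\ref{C:principal}, a generic
representation of $\Sp_{2n}(k)$ has a nonzero generalized Whittaker quotient
for every orbit, except possibly those whose partition has at most three parts,
all of them even.

Condition (b) of Theorem~\ref{T:main} also has content over global fields.  In
characteristic zero, our grading comes from a Lie triple in which $Y$ is the
nilnegative element.  Let $e$ be the nilpositive element and let
$\mathcal{S}_Y=Y+\g^e$ be the Slodowy slice.  The action map
$\exp(\g_{\ge1})\times\mathcal{S}_Y\to Y+\g_{\ge-1}$ is an isomorphism of
varieties \cite[Lemma 2.1]{GG}.  Thus (b) says that $\mathcal{S}_Y$ contains a
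rational conjugate of $X$.

\begin{corollary} \label{C:hasse}
Let $V$ be a symplectic or quadratic space over a number field $k$, and let
$X,Y\in\g$ be nilpotent.  Then $\mathcal{S}_Y$ meets $\Ad(G)X$ if and only if,
at every place $v$, the element $Y$ lies in the closure of the orbit of $X$
under the isometry group of $V\otimes k_v$.
\end{corollary}

\begin{proof}
One quadratic space over $k$ embeds in another if and only if it does so over
every $k_v$ \cite[66:3]{OM}, and for alternating spaces this is trivial.  Apply
Theorem~\ref{T:main} over $k$ and over each $k_v$.
\end{proof}

\begin{remark}
The residual characteristic plays no role in Theorem~\ref{T:main}, but we
divide by $2$ throughout, so fields of characteristic $2$ are excluded.  That
$k$ is infinite is used only in Lemma~\ref{L:position}.  We have not determined
how the ordering refines for special unitary and spin groups, where orbits may
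split further.  Nor does our method address the exceptional groups, since it
depends on the standard representation.
\end{remark}

\end{document}
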